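\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem*{untheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A one-third theorem]{A one-third theorem for the finite
Schwarz--Pick--Ahlfors Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman's finite shrinking lemma says that, under a curvature
comparison, a holomorphic map between geodesic disks shrinks distances
to the center. We prove that under the same hypotheses {\em all}
distances are shrunk in a concentric disk, whose radius is explicit and
depends only on the domain. When the domain has constant curvature, of
any sign, one may take one third of its radius, and the constant $1/3$
is best possible. We also replace circular symmetry of the domain by the
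assumption that a radial function separates the two curvatures, and we
show that the ray-by-ray comparison proposed by Osserman is not enough.
The main tool is a form of the Ahlfors Lemma with a remainder term.
\end{abstract}

\maketitle

We first recall which distances the known lemmas of Schwarz type are
able to shrink. The word ``shrink'' always means ``do not increase.''
Surfaces are oriented, metrics are smooth, and $U$ is the unit disk.

Let $f:U\to U$ be holomorphic with $f(0)=0$. By the Schwarz Lemma, $f$
shrinks euclidean distances to the origin. By Pick's version, it shrinks
all hyperbolic distances. Ahlfors \cite{A} extended the second statement
to targets of curvature at most $-1$, and Yau \cite{Y} extended it
further to complete domains of curvature at least $-1$. The euclidean
metric of $U$ is incomplete, and the map $z^2$ stretches some euclidean
distances. Near the origin, however, this cannot happen.

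\begin{lemma}[Dieudonn\'e \cite{D}]
If $f:U\to U$ is holomorphic and $f(0)=0$, then $|f'(z)|\le1$ for
$|z|\le\sqrt2-1$. This radius is sharp.
\end{lemma}

Osserman \cite{O} found a curved version of the Schwarz Lemma for
incomplete domains. A {\em geodesic disk} is the image of an open disk
about the origin of a tangent plane under an exponential map that is a
diffeomorphism on that disk. In polar coordinates its metric, its Gauss
curvature and the Laplacian of $\rho$ are
\[
ds^2=d\rho^2+G(\rho,\theta)^2d\theta^2,\qquad
K=-G_{\rho\rho}/G,\qquad \Delta\rho=G_\rho/G .
\]

{\bf Notation.} $\hat D$ and $D$ are geodesic disks with centers
$\hat O$, $O$ and finite radii $\rho_1$, $\rho_2$. We write $d$ for
distance measured within $D$, and $\rho=d(O,\cdot)$. The corresponding
quantities on $\hat D$ carry a hat. The disk $\hat D$ is always assumed
conformally equivalent to $U$, and $f:\hat D\to D$ is a holomorphic map
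with $f(\hat O)=O$.

\begin{untheorem}[Osserman's General Finite Shrinking Lemma]
Suppose that $\hat D$ is circularly symmetric, that $\rho_2\le\rho_1$,
and that $K\le\hat K$ at points equally far from the two centers. Then
\begin{equation}\label{center}
\rho(f(P))\le\hat\rho(P)\quad\text{for all }P\in\hat D .
\end{equation}
\end{untheorem}

The assumption on the conformal type of $\hat D$ is needed here, as one
sees from the map $z\mapsto2z$ of a sphere minus a point.

Osserman stresses that his conclusion concerns only distances from the
center, in contrast with those of Pick and Ahlfors. We shall show that
his hypotheses force all distances to shrink in a disk of definite size.
The general statements are Theorems \ref{third} and \ref{general} below.
For the two basic examples of \cite{O} they read as follows; the claims
of failure are proved in Theorem \ref{sharp}.

\begin{example}\label{flat}
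Let $f$ map $|z|<R_1$ holomorphically into a geodesic disk of radius
$R_2$, centered at $f(0)$, with $K\le0$. Then
\[
d(f(z),f(w))\le\frac{R_2}{R_1}\,|z-w|
\quad\text{whenever }|z|,|w|\le R_1/3 .
\]
This becomes false if $1/3$ is replaced by a number greater than $1/e$.
In particular, Dieudonn\'e's radius is too large for curved targets.
\end{example}

\begin{example}\label{hyp}
Let $\hat D$ be a disk of radius $\rho_1$ in the hyperbolic plane, and
let $K\le-1$ and $\rho_2\le\rho_1$. Then $f$ shrinks all distances in the
disk $\hat\rho\le\rho_1/3$. This is false for the disk
$\hat\rho\le(\rho_1+\log2)/3$, whenever that disk lies in $\hat D$.
\end{example}

Before giving the proofs we describe the closest earlier work. The
three circle theorem of Liu \cite{L} (see also \cite{YZ}) treats
domains without symmetry, in any dimension, but like \eqref{center} it
controls growth from a single center. Gadgil and Seshadri
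\cite[Theorem 5.1]{GS} multiply the target metric by a radial factor and
then apply the Ahlfors Lemma, obtaining a bound for the derivative at
the center. We use the same device, with a different factor. For maps of
$U$ into itself, the multi-point lemma of Beardon and Minda \cite{BM}
compares the hyperbolic derivative with a difference quotient. Its
proof, like the usual proof of Dieudonn\'e's Lemma, divides by M\"obius
factors, which are not available on a curved target. For curved targets,
Bracci, Kraus and Roth \cite{BKR} prove a Harnack inequality for the
ratio of two conformal metrics. What we need is an explicit bound for
the derivative at one point in terms of the distance lost between two
points. This is Lemma \ref{remainder}, and we obtain it from Beurling's
projection argument.

In place of circular symmetry we make the following assumption.

\medskip
{\bf Hypothesis (C).} {\em We have $\rho_2\le\rho_1$, and there is a
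smooth even function $k$ on $(-\rho_1,\rho_1)$ such that}
\[
K\le k(\rho)\ \text{ on }D,\qquad \hat K\ge k(\hat\rho)\ \text{ on }\hat D .
\]

Osserman's hypotheses are the case $\hat K=k(\hat\rho)$. Let $g$ be the
solution of
\[
g''+kg=0,\qquad g(0)=0,\quad g'(0)=1 .
\]
Sturm's theorem, applied to $G_{\rho\rho}+KG=0$, gives the following
standard fact.

\begin{lemma}[Comparison Lemma]\label{comp}
Under {\rm(C)}, $g$ is positive on $(0,\rho_1)$, and away from the
centers
\[
G\ge g(\rho),\quad \Delta\rho\ge\frac{g'}{g}(\rho),\qquad
\hat G\le g(\hat\rho),\quad\hat\Delta\hat\rho\le\frac{g'}{g}(\hat\rho).
\]
\end{lemma}

We shall also use this comparison with constant curvature bounds. The
next lemma is Osserman's argument carried out on both disks. The half of
it concerning the domain goes back to \cite[Lemma 2.1]{OR} and \cite{L},
and we claim no novelty for it.

\begin{lemma}[Distances to the center]\label{old}
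Under {\rm(C)}, the integral $\int^{\rho_1}dx/g(x)$ converges at
$\rho_1$, inequality \eqref{center} holds, and $\|df_{\hat O}\|\le1$. If
$\|df_{\hat O}\|=1$, or if equality holds in \eqref{center} at some
$P\ne\hat O$, then $f$ is an isometry onto $D$.
\end{lemma}

\begin{proof}
Put $h(x)=\exp\int_{\rho_1/2}^x dy/g(y)$. Then $h$ is increasing,
$h(x)/x$ has a positive limit at $0$, and
\[
\Delta\log h(\rho)=\frac1g\Bigl(\Delta\rho-\frac{g'}g\Bigr).
\]
So $\log h(\rho)$ is subharmonic on $D$, and $\log h(\hat\rho)$ is
superharmonic on $\hat D\setminus\{\hat O\}$.

Let $z:\hat D\to U$ be a conformal equivalence with $z(\hat O)=0$. The
function $\log(h(\hat\rho)/|z|)$ has a finite limit at $\hat O$, so it
is superharmonic on $\hat D$. By the minimum principle it cannot tend to
$+\infty$ at the boundary. Hence $h(\rho_1)<\infty$.

We may assume $f$ nonconstant. The function
$v=\log h(\rho\circ f)-\log h(\hat\rho)$ tends to $\log\|df_{\hat O}\|$
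at $\hat O$, and with this value it is subharmonic on $\hat D$. Its upper
limit at the boundary is at most $\log(h(\rho_2)/h(\rho_1))\le0$. Thus
$v\le0$, which gives both inequalities. If $v$ vanishes at a point, it
vanishes identically. Then $\rho\circ f=\hat\rho$, so that
$\rho_2=\rho_1$ and, by conformality, $\|df\|=1$. A local isometry
commutes with the exponential maps at the centers, so $f$ is an isometry
onto $D$.
\end{proof}

Here is the plan for going further. We multiply both metrics by a radial
factor which makes the domain complete and allows the Ahlfors Lemma to
be applied. The resulting bound for $\|df_P\|$ is greater than $1$, by
an amount that depends on how far $f$ moves $P$ toward the center. But
distance lost between $P$ and $\hat O$ is also lost between $P$ and every
point beyond $\hat O$ on the same diameter. A loss along a whole ray is
detected by potential theory, and lowers $\|df_P\|$. Near the center the
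second effect is the larger one.

We begin with the potential theory. Write $r(z)=2\tanh^{-1}|z|$ for
hyperbolic distance to the origin in $U$. The first step of the
following proof is the classical proof of the Beurling--Nevanlinna
projection theorem; see \cite[\S4.5]{R}.

\begin{lemma}[Projection Lemma]\label{proj}
Let $v\le0$ be subharmonic in $U$, and let $\tau>0$, $A\ge0$. Suppose
that for every $x\ge\tau$ the circle $r=x$ contains a point at which
$v\le-A/\sinh x$. Then
\[
v(0)\le-A\,\frac{e^{-\tau}}{2\sinh\tau}=-\frac{A}{e^{2\tau}-1}.
\]
\end{lemma}

\begin{proof}
We may assume $v(0)>-\infty$. Let $\Gamma$ and $\Pi$ be the Green's
function and the Poisson kernel of $U$. By the Riesz and Herglotz
representations there are positive measures $\mu$, $\nu$ with
\[
v(z)=-\int_U\Gamma(z,\zeta)\,d\mu(\zeta)
     -\int_{\partial U}\Pi(z,\zeta)\,d\nu(\zeta).
\]
Define $v^*$ by the same formula, with $|\zeta|$ in place of $\zeta$ in
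both kernels. Then $v^*(0)=v(0)$, and $v^*$ is subharmonic and
nonpositive. Both kernels can only increase when $(z,\zeta)$ is replaced
by $(|z|,|\zeta|)$, so $v^*(|z|)\le v(z)$. Therefore
\begin{equation}\label{slit}
v^*(\tanh(x/2))\le-A/\sinh x\quad\text{for }x\ge\tau .
\end{equation}

Pass to the right half-plane by $w=(1-z)/(1+z)$. The origin goes to $1$,
and $\tanh(x/2)$ goes to $e^{-x}$. Put $q=e^{-\tau}$. On the slit
half-plane $\Omega=\{\Re w>0\}\setminus(0,q]$ define
\[
W=\sqrt{\frac{w^2-q^2}{1-q^2}},\qquad
\eta(w)=\frac{2q^2}{1-q^2}\,\Re\frac1{w+W},
\]
using the principal square root. The numbers $w$ and $W$ lie in the same
closed quadrant, so
\[
|w+W|^2\ge|w|^2+|w^2-q^2|\ge\max(|w|^2,q^2).
\]
Thus $\eta$ is bounded and harmonic in $\Omega$, and tends to $0$ at
infinity. The limiting values of $W$ on $\partial\Omega$ are purely
imaginary. Hence $\eta$ tends to $0$ on the imaginary axis, while at a
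point $w=e^{-x}$ of the slit it tends to
\[
\frac{2q^2}{1-q^2}\cdot\frac{w}{w^2+(q^2-w^2)/(1-q^2)}
=\frac{2w}{1-w^2}=\frac1{\sinh x}.
\]
By \eqref{slit} and upper semicontinuity, the subharmonic function
$v^*+A\eta$ has nonpositive upper limit at every boundary point of
$\Omega$, including infinity. It is therefore nonpositive at $w=1$,
where $\eta=q^2/(1-q^2)$.
\end{proof}

By a {\em ray} we mean a unit speed geodesic, defined on $[0,\infty)$,
which minimizes length between any two of its points.

\begin{lemma}[Ahlfors Lemma with remainder]\label{remainder}
Let $\hat S$ be a complete surface, conformally equivalent to $U$, with
$\hat K\ge-1$. Let $S$ be a geodesic disk, of finite or infinite radius,
with $K\le-1$. Let $F:\hat S\to S$ be holomorphic. If a ray from $P$
passes through $Q\ne P$, and $t=\hat d(P,Q)$, then
\begin{equation}\label{rem}
\log\|dF_P\|\le-\,\frac{t-d(F(P),F(Q))}{e^{2t}-1}\le0 .
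\end{equation}
\end{lemma}

\begin{proof}
We may assume $F$ nonconstant. Let $L(x)=\log\coth(x/2)$, with
$L(0)=+\infty$. Then $L\ge0$, $L'=-1/\sinh x$, and $L''+L'\coth x=0$.
Consider
\[
\Psi_F(X)=L\bigl(\hat d(P,X)\bigr)-L\bigl(d(F(P),F(X))\bigr).
\]

Every compact concentric subdisk of $S$ is a ball in a complete simply
connected surface with $K\le-1$: change $K$ smoothly to $-1$ outside the
subdisk, keeping $K\le-1$, and solve $G_{\rho\rho}+KG=0$. Balls in such
a surface are convex. Hence the distance $\sigma$ from any point of $S$
is smooth away from that point and satisfies $\Delta\sigma\ge\coth\sigma$,
so that $-L(\sigma)$ is subharmonic. On $\hat S$, the function
$\hat\sigma=\hat d(P,\cdot)$ satisfies
$\hat\Delta\hat\sigma\le\coth\hat\sigma$ away from $P$, in the weak sense
of Calabi \cite{C}. So $L(\hat\sigma)$ is subharmonic away from $P$.

It follows that $\Psi_F$, given its limiting value $\log\|dF_P\|$ at
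$P$, is subharmonic on $\hat S$. Since $\Psi_F\le L(\hat\sigma)$, which
tends to $0$ at infinity, we get $\Psi_F\le0$. So far $P$ was arbitrary,
and we have recovered the Ahlfors--Yau statement that $F$ shrinks all
distances.

Now give $U$ its hyperbolic metric, let $z:\hat S\to U$ be a conformal
equivalence with $z(P)=0$, and write $F=\Phi\circ z$. What we have just
proved applies to $z$ with base point $P$, and to $\Phi$ with base point
$0$. In particular, if
\[
\tau=r(z(Q))>0,\qquad\delta_1=t-\tau,\qquad
\delta_2=\tau-d(F(P),F(Q)),
\]
then $\delta_1\ge0$ and $\delta_2\ge0$.

Consider first $z$. For $X$ on the ray beyond $Q$ we have
\[
r(z(X))\le\tau+\hat d(Q,X)=\hat d(P,X)-\delta_1 .
\]
The ray leaves every compact set, so $r(z(X))$ takes every value
$x\ge\tau$. At a point where it equals $x$,
\[
\Psi_z(X)\le L(x+\delta_1)-L(x)\le-\frac{\delta_1}{\sinh(x+\delta_1)}
\le-\delta_1\,\frac{\sinh\tau}{\sinh t}\cdot\frac1{\sinh x},
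\]
because $\sinh x/\sinh(x+\delta_1)$ is nondecreasing in $x$. Lemma
\ref{proj}, applied to $\Psi_z\circ z^{-1}$, gives
\begin{equation}\label{one}
\log\|dz_P\|\le-\delta_1\frac{e^{-\tau}}{2\sinh t}
\le-\frac{\delta_1}{e^{2t}-1}.
\end{equation}

Next consider $\Phi$. Let $\zeta$ lie on the radius of $U$ through
$z(Q)$, with $r(\zeta)=x\ge\tau$. By the triangle inequality,
\[
d(\Phi(0),\Phi(\zeta))\le(\tau-\delta_2)+(x-\tau)=x-\delta_2 .
\]
Hence $\Psi_\Phi(\zeta)\le L(x)-L(x-\delta_2)\le-\delta_2/\sinh x$, and
Lemma \ref{proj} gives
\begin{equation}\label{two}
\log\|d\Phi_0\|\le-\frac{\delta_2}{e^{2\tau}-1}
\le-\frac{\delta_2}{e^{2t}-1}.
\end{equation}
Adding \eqref{one} and \eqref{two} proves \eqref{rem}.
\end{proof}

We return to finite disks. Assume (C) and fix $R$ with $0<R\le\rho_1$.
By Lemma \ref{old} we may define, for $0<x<R$,
\begin{gather*}
H(x)=\exp\Bigl(-\int_x^R\frac{dy}{g(y)}\Bigr),\qquad
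T=2\tanh^{-1}H,\\
\phi=T'=\frac{\sinh T}{g},\qquad
\ell=\frac{\phi'}{\phi^2}=\frac{\cosh T-g'}{\sinh T}.
\end{gather*}
The function $T$ increases from $0$ to $\infty$. Since $1/g-1/x$ is
smooth and odd, $H(x)/x$ and $\phi$ extend to smooth, even, positive
functions on $(-R,R)$.

\begin{lemma}[Derivative estimate]\label{key}
Assume {\rm(C)}, and suppose that
\begin{enumerate}
\item[(i)] $\ell\ge0$ on $(0,R)$;
\item[(ii)] either $\hat K=k(\hat\rho)$ throughout the disk
$\hat\rho<R$, or $\hat K\le(\pi/2R)^2$ throughout that disk.
\end{enumerate}
Then at every point $P$ with $0<c=\hat\rho(P)<R$,
\begin{equation}\label{main}
\log\|df_P\|\le\int_{\rho(f(P))}^{c}
\Bigl(\ell(x)-\frac1{e^{2T(c)}-1}\Bigr)\phi(x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat S$ be the disk $\hat\rho<R$ with the metric
$\phi(\hat\rho)\,d\hat s$. Let $S$ be the disk $\rho<\min(R,\rho_2)$ with
the metric $\phi(\rho)\,ds$. By Lemma \ref{old}, $f$ maps $\hat S$ into
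$S$. Both are geodesic disks, with the same radial geodesics as before,
and the new distances to the centers are $T(\hat\rho)$ and $T(\rho)$. In
particular $\hat S$ is complete. As a simply connected subdomain of
$\hat D$, it is conformally equivalent to $U$.

From $g\,(\log\phi)'=\cosh T-g'$ we obtain by differentiation
\[
(\log\phi)''+\frac{g'}g(\log\phi)'=\phi^2+k .
\]
The curvature of $S$ is $K_S=\phi^{-2}\bigl(K-\Delta\log\phi(\rho)\bigr)$,
and so
\[
\phi^2\,(K_S+1)=(K-k)-\ell\,\phi\,\Bigl(\Delta\rho-\frac{g'}g\Bigr).
\]
By (C), (i) and Lemma \ref{comp}, $K_S\le-1$. The same formula on
$\hat S$ shows that the curvature there is at least $-1$.

We claim that the geodesic from $P$ through $\hat O$ is a ray of
$\hat S$. If $\hat K=k(\hat\rho)$, then $\hat G=g$, so $\hat S$ is the
hyperbolic plane and the claim is clear. Otherwise put $b=\pi/2R$, so
that $\hat G\ge b^{-1}\sin b\hat\rho$ by comparison. Polar coordinates
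then map the disk $\hat\rho<R$ onto a hemisphere of curvature $b^2$
without increasing $d\hat s$-lengths. Let $X$ lie on the radius opposite
to $P$, and let $\gamma$ be any curve in $\hat S$ from $P$ to $X$.
Looking at its image in the hemisphere, we see that its
$d\hat s$-length $|\gamma|$ is at least $\hat\rho(P)+\hat\rho(X)$. Let
$\gamma_y$ be the part of $\gamma$ where $\hat\rho>y$. Then
\[
|\gamma_y|\ge(\hat\rho(P)-y)^++(\hat\rho(X)-y)^+ .
\]
Indeed, if $\gamma$ meets the set $\hat\rho\le y$, this holds because
$|\nabla\hat\rho|=1$; if it does not, then $\gamma_y=\gamma$. Since
$\phi'\ge0$ by (i),
\[
\int_\gamma\phi(\hat\rho)\,d\hat s
=\phi(0)\,|\gamma|+\int_0^R|\gamma_y|\,\phi'(y)\,dy
\ge T(\hat\rho(P))+T(\hat\rho(X)).
\]
The right side is the length in $\hat S$ of the segment of the diameter
from $P$ to $X$. This proves the claim.

Now apply Lemma \ref{remainder} with $Q=\hat O$ and $t=T(c)$. In terms of
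the original metrics it says that
\[
\log\Bigl(\frac{\phi(\rho(f(P)))}{\phi(c)}\,\|df_P\|\Bigr)
\le-\frac{T(c)-T(\rho(f(P)))}{e^{2T(c)}-1}.
\]
Since $(\log\phi)'=\ell\phi$ and $T'=\phi$, this is \eqref{main}.
\end{proof}

When $k$ is constant the integrand in \eqref{main} can be computed
exactly, and the same fraction appears for every value of the curvature.

\begin{theorem}[One-Third Shrinking Lemma]\label{third}
Let $\rho_2\le\rho_1$, and let $K\le\kappa\le\hat K$ for a real constant
$\kappa$. Suppose that either $\hat K\equiv\kappa$ or
$\hat K\le(\pi/2\rho_1)^2$ on $\hat D$. Then $\|df\|\le1$ on the disk
$\hat\rho\le\rho_1/3$, and
\[
d(f(P),f(Q))\le\hat d(P,Q)\quad\text{whenever }
\hat\rho(P),\,\hat\rho(Q)\le\rho_1/3 .
\]
Unless $f$ is an isometry onto $D$, we have $\|df\|<1$ throughout that
disk.
\end{theorem}

\begin{proof}
Take $k=\kappa$ and $R=\rho_1$. If $\kappa>0$, then Lemmas \ref{comp} and
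\ref{old} force $R<\pi/\sqrt\kappa$. So in all cases $g$ is strictly
increasing on $[0,R/2]$. We use the identities
\begin{gather*}
g(\alpha\pm\beta)=g(\alpha)g'(\beta)\pm g'(\alpha)g(\beta),\\
g(\alpha)^2-g(\beta)^2=g(\alpha+\beta)\,g(\alpha-\beta).
\end{gather*}
The function $H(x)$ is a constant multiple of $g(x/2)/g'(x/2)$, and
$H(R)=1$. With $\alpha=(R+x)/2$ and $\beta=(R-x)/2$, this gives
\[
e^{T}=\frac{1+H}{1-H}=\frac{g(\alpha)}{g(\beta)},\qquad
\phi=\frac{g(R)}{2g(\alpha)g(\beta)} .
\]
The derivative of $2g(\alpha)g(\beta)$ with respect to $x$ is $-g(x)$.
Consequently
\begin{equation}\label{const}
\ell(x)=\frac{g(x)}{g(R)},\qquad
\frac1{e^{2T(c)}-1}=\frac{g\bigl((R-c)/2\bigr)^2}{g(R)\,g(c)} .
\end{equation}
In particular $\ell>0$, and Lemma \ref{key} applies. The inequality
$c\le R/3$ is equivalent to $c\le(R-c)/2$. Hence for $0<x<c\le R/3$,
\[
\ell(x)<\frac{g(c)}{g(R)}\le\frac1{e^{2T(c)}-1},
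\]
and the integrand in \eqref{main} is negative. If $f$ is not an isometry
onto $D$, then Lemma \ref{old} gives $\|df_{\hat O}\|<1$, and also
$\rho(f(P))<c$ for $P\ne\hat O$. So $\|df\|<1$ on the disk
$\hat\rho\le R/3$.

To pass from derivatives to distances, put $c_0=R/3$ and note that
\begin{equation}\label{mono}
\hat G(x,\theta)\ge\hat G(c_0,\theta)\quad\text{for }c_0\le x\le2c_0 .
\end{equation}
If $\hat K\equiv\kappa$, this follows from $\hat G=g$ and, when
$\kappa>0$, from $3c_0<\pi/\sqrt\kappa$. If $\hat K\le(\pi/2R)^2$, then
by comparison $\hat G$ increases along each radius for $\hat\rho<R$.

Let $P$ and $Q$ lie in the disk $\hat\rho\le c_0$. A curve joining them
which reaches the circle $\hat\rho=2c_0$ has length at least $2c_0$, so
it is no shorter than the path through the center. Any other curve can
be projected radially into the disk $\hat\rho\le c_0$, and by
\eqref{mono} this does not increase its length. Thus $\hat d(P,Q)$ is
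the infimum of the lengths of curves in that disk, and $f$ shrinks each
of these lengths.
\end{proof}

Example \ref{hyp} is the case $\hat K\equiv-1$. Example \ref{flat} is the
case $\hat K\equiv0$, after the target metric is multiplied by
$R_1/R_2$. The theorem also covers every domain with
$\kappa\le\hat K\le0$, symmetric or not. For variable $k$ we have the
following result, which contains Osserman's theorem.

\begin{theorem}[General Shrinking Lemma for all distances]\label{general}
Assume {\rm(C)}. Choose $a$ with $0<a\le\rho_1$ such that
\[
-a^{-2}\le k(\hat\rho)\le\hat K\le a^{-2}\quad\text{on the disk }\hat\rho<a .
\]
Then \eqref{center} holds on $\hat D$, we have $\|df\|\le1$ on the disk
$\hat\rho\le a/4$, and
\[
d(f(P),f(Q))\le\hat d(P,Q)\quad\text{whenever }
\hat\rho(P),\,\hat\rho(Q)\le a/4 .
\]
Unless $f$ is an isometry onto $D$, we have $\|df\|<1$ throughout that
disk.
\end{theorem}

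Every sufficiently small $a$ is admissible, so this is no additional
hypothesis. In Osserman's setting the condition is simply that
$|\hat K|\le a^{-2}$ for $\hat\rho<a$. It involves neither the map nor
the target.

\begin{proof}
Inequality \eqref{center} is in Lemma \ref{old}. Rescale both metrics so
that $a=1$, and take $R=1$. Condition (ii) of Lemma \ref{key} holds,
since $1<\pi/2$. For $0<x<1$, comparison gives
$\sin x\le g(x)\le\sinh x$. Hence
\[
0.9\,x\le\frac{\tan(x/2)}{\tan(1/2)}\le H(x)
\le\frac{\tanh(x/2)}{\tanh(1/2)}\le1.1\,x,
\]
and
\[
|g'(x)-1|\le\int_0^xg\le\cosh x-1\le0.6\,x^2\le H(x)^2 .
\]
In terms of $H$,
\[
\ell=H+(1-g')\,\frac{1-H^2}{2H},\qquad
\frac1{e^{2T}-1}=\frac{(1-H)^2}{4H}.
\]
Therefore $H/2\le\ell\le3H/2$, which gives (i). If $0<x<c\le1/4$, then
$H(x)<H(c)\le0.275$, so
\[
\ell(x)<0.42<\frac{(0.725)^2}{1.1}\le\frac1{e^{2T(c)}-1}.
\]
The integrand in \eqref{main} is again negative. The rest of the proof
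of Theorem \ref{third} applies with $c_0=1/4$.
\end{proof}

We now show that the constant $1/3$ cannot be improved.

\begin{theorem}[Sharpness]\label{sharp}
{\rm(a)} Let $\hat D=D$ be a disk of radius $R$ in the hyperbolic plane,
and let $(R+\log2)/3\le c<R$. Then some holomorphic self-map fixing the
center has $\|df\|>1$ at a point with $\hat\rho=c$. Hence the constant
$1/3$ in Theorem \ref{third} cannot be replaced by a larger one.

{\rm(b)} Let $1/e<|z_0|<1$. Then there is a holomorphic map $f$ of the
euclidean unit disk onto a geodesic disk of radius $1$, centered at
$f(0)$ and with $K\le0$, such that $\|df_{z_0}\|>1$.
\end{theorem}

\begin{proof}
(a) Here $g=\sinh$. The coordinate $z=H(\rho)e^{i\theta}$ identifies $D$
conformally with $U$. In this coordinate $ds=g(\rho)\,|dz|/|z|$ and
$d\rho=g(\rho)\,d\log|z|$. For $\varepsilon\ge0$ consider the self-map
\[
f(z)=z\exp\Bigl(-\varepsilon\,\frac{1+z}{1-z}\Bigr).
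\]
At the point $z=-H(c)$ put $p=(1+z)/(1-z)>0$. There we have
\[
|f|=|z|e^{-\varepsilon p},\qquad
\frac{zf'}f=1+\varepsilon p\sinh T(c),\qquad
\|df\|=\frac{g(\rho\circ f)}{g(c)}\,\Bigl|\frac{zf'}f\Bigr| .
\]
So the derivative of $\log\|df\|$ with respect to $\varepsilon$, at
$\varepsilon=0$, is
\[
p\,\bigl(\sinh T(c)-g'(c)\bigr)
=p\sinh T(c)\,\Bigl(\ell(c)-\frac2{e^{2T(c)}-1}\Bigr).
\]
By \eqref{const}, this is positive exactly when
$\sinh c>\sqrt2\,\sinh((R-c)/2)$. That inequality holds, because
$c\ge(R-c)/2+\log\sqrt2$ and $\sinh(x+y)>e^y\sinh x$ for $y>0$. Thus
$\|df\|>1$ at this point for small $\varepsilon>0$. The last assertion
of (a) follows on letting $R\to\infty$.

(b) Choose $\varepsilon>0$ so small that
$(1+\varepsilon)|z_0|^\varepsilon>1$. Give $U$ the metric
$C_\delta(|z|^2+\delta)^{\varepsilon/2}|dz|$, where $\delta>0$ and
$C_\delta$ is chosen to make the radius equal to $1$. The logarithm of
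the density is subharmonic, so $K\le0$. Let $f$ be the identity. As
$\delta\to0$ we have $C_\delta\to1+\varepsilon$, and so
$\|df_{z_0}\|\to(1+\varepsilon)|z_0|^\varepsilon>1$.
\end{proof}

There remains the role of symmetry. Hypothesis (C) compares every
radius of $D$ with every radius of $\hat D$. Osserman gave a heuristic
argument for \eqref{center} under the weaker assumption
\begin{equation}\label{ray}
K(\rho,\theta)\le\hat K(\rho,\theta)\quad\text{for all }\rho,\theta,
\end{equation}
which is condition (31) of \cite{O}, and left open whether it could be
made into a proof. It cannot. Since \eqref{ray} is automatic when
$D=\hat D$, it is enough to look at self-maps.

\begin{theorem}[Failure of the ray-by-ray comparison]\label{fail}
{\rm(a)} If \eqref{center} holds for every holomorphic self-map of
$\hat D$ fixing $\hat O$, then $\hat D$ is circularly symmetric.

{\rm(b)} For every $M$ there is a conformal metric on $U$, making it a
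geodesic disk of radius $1$ centered at $0$, for which the map
$f(z)=z/2$ satisfies $\rho(f(P))>M\rho(P)$ at some point $P$.
\end{theorem}

\begin{proof}
(a) Identify $\hat D$ with $U$ so that $\hat O=0$, and write
$d\hat s=\lambda|dz|$. Applying \eqref{center} to each rotation and to
its inverse, we find that $\hat\rho$ depends only on $|z|$. Away from the
origin, $\lambda$ is the euclidean length of the gradient of $\hat\rho$.
So $\lambda$ too depends only on $|z|$.

(b) Choose a diffeomorphism $\chi$ of $U$, equal to the identity near
$0$ and near $\partial U$, with $|\chi(1/4)|>M|\chi(1/2)|$. Put
$\rho=|\chi|$, and let $\lambda$ be the euclidean length of the gradient
of $\rho$. Then $\lambda$ is smooth and positive, and equals $1$ near
$0$. In the metric $\lambda|dz|$ the gradient of $\rho$ has length $1$,
so its flow lines are geodesics. The sets $\rho\le c$ are compact for
$c<1$. Hence each flow line is defined for $0<\rho<1$ and begins as a
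euclidean radius. Therefore $U$ is a geodesic disk of radius $1$, and
$\rho$ is the distance to its center. Take $P=1/2$.
\end{proof}

\begin{remarks}
1. The map in Theorem \ref{fail}(b) fixes every direction at the center.
So the failure cannot be repaired by using $df_{\hat O}$ to match the
angular coordinates in \eqref{ray}.

2. Two questions are left open. For fixed $\kappa$ and $\rho_1$ we have
not found the exact radius of the largest disk in which all distances
must shrink. For a flat domain it lies between $\rho_1/3$ and
$\rho_1/e$, and for a domain of curvature $-1$ it lies between
$\rho_1/3$ and $(\rho_1+\log2)/3$. We also do not know whether the upper
bound on $\hat K$ in Theorem \ref{third} is needed for the estimate
$\|df\|\le1$. In the proof of that estimate it serves only to make the
diameters of $\hat D$ shortest paths.
\end{remarks}

\end{document}
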